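# The Quantum Adiabatic Algorithm for Cliques: Flat Subgraphs and Energy Wells

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the quantum adiabatic algorithm that Childs, Farhi, Goldstone and Gutmann proposed in 2000 for finding the largest clique of $G(n,\frac12)$. Their simulations suggested a quadratic running time. We prove that the algorithm needs time $n^{\Omega(\log n)}$, even with restarts, and even to return a set of the prescribed size with edge density $\frac12+\eta$. In polynomial time it cannot find cliques of size $\omega(\sqrt{\log n})$. A planted clique of any size $\log n\le k\le\epsilon_0n$ takes it time $\binom nk^{\Omega(1)}$. No monotone schedule succeeds with constant probability in less time.

The results bound the evolution itself and make no adiabatic approximation. The proof adapts two ideas from the landscape analysis of planted clique by Gamarnik and Zadik: flat subgraphs, and wells detected by a non-monotonic first moment curve.

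## 1 Introduction

We study the adiabatic clique algorithm of [CFGG02]. Given a graph on $n$ vertices and a target size $k$, it prepares the uniform superposition of all $k$-subsets. It then evolves this state for time $T$, interpolating linearly between two Hamiltonians. The first exchanges a vertex of the subset with a vertex outside it, and the second counts the edges missing from the subset. Finally it measures a subset, which is a clique with high probability if one exists and $T$ is large enough [FGGS00].

The largest clique of $G(n,\frac12)$ has size $(2+o(1))\log_2n$, and the greedy algorithm finds one of half that size [GM75]. Karp [Kar76] asked whether a polynomial-time algorithm can beat greedy by a constant factor, and this remains open (see [LPPV26]). The algorithm of [CFGG02] was one of the first attempts to attack such a problem by adiabatic evolution. For $n\le18$, the time it needed to find a *maximum* clique appeared to grow quadratically. Its asymptotic behavior was left open, and we know of no superpolynomial lower bound for it.

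**Lower bounds for annealing.** Two lines of work bear on this question.

1. **Classical dynamics and the geometry of dense subgraphs.** Jerrum [Jer92] showed that the Metropolis process, from a bad start, needs time $n^{\Omega(\log n)}$ to beat greedy. Chen, Mossel and Zadik [CMZ23] treated the empty start for a wide range of temperatures, and planted cliques of almost linear size. Worst-case bounds for simulated annealing appear in [CMRW23]. Gamarnik and Zadik [GZ19] studied the landscape of the edge count on subsets of a fixed size, which is the landscape used in [CFGG02]. They showed that a non-monotonic profile of this landscape creates a well which traps reversible Markov chains.

2. **Quantum dynamics.** Exponential lower bounds for adiabatic optimization are known for specially built cost functions [DMV01, Rei04] and for unstructured ones [FGGN08, AW15]. For natural random instances, physicists have predicted failure caused by localization [AKR10] or by first-order transitions [JKKMP10, BFKSZ13]. The overlap gap property limits quantum algorithms of small logarithmic depth on sparse graphs [FGG20], through light cones that are absent on dense graphs. Energy barriers have been used to localize eigenstates [YNL24] and to slow down quantum Gibbs samplers [GKZ24].

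### Contribution and Discussion

**The running time.** We answer the question raised by [CFGG02] in the negative. For $k=\Theta(\log n)$, a run of length $T$ returns a clique with probability at most $(1+T)^2n^{-c\log n}$. The algorithm is therefore at best polynomially faster than exhaustive search. The same holds for planted cliques up to linear size, although classical algorithms find those in polynomial time from size $\sqrt n$ onwards [AKS98].

**Flatness and the well.** Following [BBSV19], the second moment argument of [GZ19] restricts attention to *flat* subgraphs, which contain no unexpectedly dense subset. We measure the failure of flatness by a partition function over subsets. A first moment bound shows that this quantity barely responds to a typical exchange of vertices. It also shows that leaving the flat region costs kinetic energy. The cost grows like the square root of the possible gain in edges, so the flat sets lie in a well.

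**From the well to the dynamics.** The hitting time argument of [GZ19] relies on a stationary start, and we replace it. We combine exponential weights in the manner of Combes and Thomas [CT73] with a deformation of time into the complex plane. Such deformations are classical in adiabatic theory [JKP91], where they accompany a spectral gap. Here no gap is needed. We show that the state stays in the well until the exchange term is weak. From then on the Hamiltonian varies too little to produce a dense set, which is the mechanism behind the spinodal heuristic of [BFKSZ13].

**Notations.** Logarithms are natural unless marked. We write $e(I)$ for the number of edges inside $I$, and $I+v$ for $I\cup\{v\}$. A function of $k$-subsets also denotes the corresponding diagonal operator. Norms are $\ell^2$ norms or operator norms.

## 2 Main Results

### 2.1 The Algorithm and the Model

Let $G$ be a graph on $[n]$, let $2\le k\le n/4$, and put $m=n-k+1$. The Hilbert space is $\ell^2$ of the $k$-subsets of $[n]$, and $u$ is the constant unit vector. The Hamiltonians of [CFGG02] are $H_B=-A$ and $H_P(S)=\binom k2-e(S)$. Here $A$ is the adjacency matrix of the Johnson graph, in which two $k$-subsets are adjacent if they share $k-1$ vertices. Define
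$$V(I)=e(I)-\tfrac12\tbinom{|I|}2,\qquad K=\frac{A+k}{m},\qquad D=k-K .$$
Then $|V(I)|\le|I|^2/4$, $0\preceq D\preceq k$ and $Du=0$. Up to a multiple of the identity, $(1-s)H_B+sH_P$ equals
$$H(s)=(1-s)\,mD-sV .$$

A *monotone schedule* is a nondecreasing Lipschitz map $s:[0,T]\to[0,1]$ with $s(0)=0$ and $s(T)=1$. The algorithm solves $i\dot\psi=H(s(t))\psi$ with $\psi(0)=u$, and outputs $S$ with probability $|\psi(T)(S)|^2$. The *linear schedule* $s=t/T$ is the one used in [CFGG02]. A clique has $V(S)\ge k^2/8$, whereas $V(S)=o(k^2)$ means edge density $\frac12+o(1)$.

Let $G(n,\frac12,\kappa)$ denote $G(n,\frac12)$ with a planted clique of size $\kappa$. The value $\kappa=0$ is allowed. Put
$$\mathcal L=\min\Big\{k,\ \log\frac n{\kappa+1}\Big\}.$$

### 2.2 Failure of the Adiabatic Algorithm

**Theorem 1.** For every $\eta\in(0,1)$ there are $c,\mathcal L_0>0$ such that, for large $n$, the following holds with probability at least $1-1/n$ over $G\sim G(n,\frac12,\kappa)$. For all $k\le n/4$ with $\mathcal L\ge\mathcal L_0$ and all $T>0$:

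1. The output of the linear schedule satisfies
$$\mathbb P\big(|V(S)|\ge\eta k^2\big)\le(1+T)^2e^{-ck\mathcal L}.$$
2. The output of every monotone schedule satisfies
$$\big(\mathbb E\,V(S)^2\big)^{1/2}\le k^2\big(\eta+(1+T)e^{-ck\mathcal L}\big).$$

The proof is in Section 6. Taking $\eta=1/8$ in part 1 gives the following.

**Corollary 1.** There are $c,\epsilon_0>0$ such that, with high probability over the graph, the algorithm of [CFGG02] behaves as follows.

* (a) On $G(n,\frac12)$ with $k\ge\log_2n$, and in particular with $k$ the clique number, it outputs a clique with probability at most $(1+T)^2n^{-c\log n}$.
* (b) On $G(n,\frac12)$ with $k=\omega(\sqrt{\log n})$ and $T=n^{O(1)}$, it outputs a clique with probability $n^{-\omega(1)}$.
* (c) On $G(n,\frac12,k)$ with $\log n\le k\le\epsilon_0n$, it outputs a clique with probability at most $(1+T)^2\binom nk^{-c}$.

**Remark 1.** Since $\eta$ is arbitrary, part 2 shows that every monotone schedule outputs a clique with probability $o(1)$ when $\mathcal L\to\infty$ and $\log(1+T)=o(k\mathcal L)$. The schedule may depend on $G$. The bound in part 1 is much smaller and also excludes restarts, but we prove it only for the linear schedule. Both parts concern the measured set itself, without classical post-processing.

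### 2.3 Balanced Graphs

Only one property of $G$ is used. For $v\notin I$ let
$$d_I(v)=V(I+v)-V(I),$$
which is the number of neighbors of $v$ in $I$ minus $|I|/2$.

**Definition 1.** Let $a,q\in(0,1)$. The graph $G$ is *$(k,a,q)$-balanced* if, for every $I$ with $|I|<k$, at most $qn$ vertices $v\notin I$ have $|d_I(v)|>ak/2$.

**Theorem 2.** For every $\eta\in(0,1)$ there are $a,q_0,c>0$ with the following property. If $q\le q_0$ and $G$ is $(k,a,q)$-balanced, then for all $T>0$:

1. for the linear schedule, $\|1_{|V|\ge\eta k^2}\,\psi(T)\|\le(1+T)q^{ck}$;
2. for every monotone schedule, $\|V\psi(T)\|\le k^2\big(\eta+(1+T)q^{ck}\big)$.

The two parts are proved in Sections 4 and 5.

### 2.4 Flatness and the First Moment Curve

Let $G$ be $(k,a,q)$-balanced. Put
$$L=\log(1/q),\qquad\theta=L/k,\qquad\varepsilon=3q^{a/2},\qquad\delta=3\sqrt\varepsilon,$$
and assume $\varepsilon\le1$.

**Definition 2 (flatness defect).** For $|S|\le k$ let
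$$Z(S)=\sum_{I\subseteq S}\exp\big(\theta(|V(I)|-ak|I|)\big),\qquad W(S)=\frac1\theta\log Z(S)\ge0 .$$

Thus $W(S)$ is small exactly when no subset of $S$ has an unusual number of edges.

**Proposition 1.** On $k$-subsets the following hold.

* (a) $|V|\le ak^2+W$.
* (b) $\|e^{\theta W/2}u\|\le e^k$.
* (c) $D\succeq\frac12\sqrt W-(\varepsilon+L^{-1/2})k$.
* (d) If $\varphi:\mathbb R\to\mathbb R$ is $(\theta/2)$-Lipschitz, then $\|e^{\varphi(W)}De^{-\varphi(W)}-D\|\le\delta k$.

**Remark 2.** The Hamiltonian is proportional to $\Gamma D-V$, where $\Gamma=(1-s)m/s$. By (a) and (c), up to small errors it is bounded below by the curve $W\mapsto\frac\Gamma2\sqrt W-W$. This is our first moment curve. It rises until $W=\Gamma^2/16$ and then falls. While $\Gamma\ge\gamma k$ for a constant $\gamma>0$, it separates the flat sets from the dense ones by a barrier of width $\Omega(k^2)$. By (d), amplitudes can decay across the barrier at rate $\Omega(\theta)$, and $\theta k^2=kL$ is the exponent in Theorem 2.

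## 3 Proof of Proposition 1

### 3.1 A key lemma

For $|R|<k$ and $v\notin R$ let $\rho_R(v)=Z(R+v)/Z(R)\ge1$. Write $\mathbb E_v$ for the average over $v\notin R$.

**Lemma 1.** $\mathbb E_v\,\rho_R(v)\le1+\varepsilon$.

*Proof.* Fix $I\subseteq R$. At least $n/2$ vertices lie outside $R$, so at most a fraction $2q$ of them have $|d_I(v)|>ak/2$. Also $|d_I(v)|\le k/2$ for every $v$. Hence
$$\mathbb E_v\,e^{\theta(|d_I(v)|-ak)}\le e^{-aL/2}+2qe^{L/2}\le\varepsilon .$$
Since $|V(I+v)|\le|V(I)|+|d_I(v)|$, the term of $I+v$ in $Z(R+v)$ is at most $e^{\theta(|d_I(v)|-ak)}$ times the term of $I$. Summing over $I\subseteq R$ proves the claim. ∎

### 3.2 Proof of the four bounds

For (a), keep only the term $I=S$ in $Z(S)$.

For (b), build a uniform $k$-subset one vertex at a time. Lemma 1 gives $\|e^{\theta W/2}u\|^2=\mathbb E Z(S)\le(1+\varepsilon)^k$.

For $|R|=k-1$, let $u_R$ be the unit vector that is constant on the $m$ sets $R+v$ and zero elsewhere. Then
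$$K=\sum_Ru_Ru_R^*,$$
and each $k$-subset lies in the support of exactly $k$ of these vectors.

For (c), apply Cauchy–Schwarz and Lemma 1:
$$\langle f,Kf\rangle\le\sum_R\big(\mathbb E_v\rho_R(v)\big)\sum_{v\notin R}\frac{|f(R+v)|^2}{\rho_R(v)}\le(1+\varepsilon)\sum_S|f(S)|^2\sum_{v\in S}\frac{Z(S\setminus\{v\})}{Z(S)} .$$
Draw $I\subseteq S$ with probability proportional to its term in $Z(S)$, and let $\ell(S)$ be the mean of $|I|$. The innermost sum equals $k-\ell(S)$. Therefore $D\succeq\ell-\varepsilon k$.

Suppose $\theta W(S)\ge2k$. The sets with $|I|<\sqrt{W(S)}$ have total probability at most
$$2^ke^{\theta W(S)/4-\theta W(S)}\le2^ke^{-3k/2}\le\tfrac12,$$
so $\ell(S)\ge\frac12\sqrt{W(S)}$. If instead $\theta W(S)<2k$, then $\frac12\sqrt{W(S)}\le kL^{-1/2}$. This proves (c).

For (d), put $g_R(v)=\exp\big(\varphi(W(R+v))-\varphi(W(R))\big)$. Then
$$e^{\varphi(W)}Ke^{-\varphi(W)}=\sum_R(g_Ru_R)(g_R^{-1}u_R)^* .$$
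The Lipschitz condition gives $\rho_R^{-1/2}\le g_R\le\rho_R^{1/2}$. Hence
$$\|g_R^{\pm1}u_R-u_R\|^2\le\mathbb E_v(\sqrt{\rho_R}-1)^2\le\mathbb E_v(\rho_R-1)\le\varepsilon .$$
So each summand differs from $u_Ru_R^*$ by at most $2\sqrt\varepsilon+\varepsilon\le\delta$ in norm. Write $f_R$ for the restriction of $f$ to the support of $u_R$. Then $\sum_R\|f_R\|\|f'_R\|\le k\|f\|\|f'\|$ for all vectors $f,f'$, and (d) follows. ∎

## 4 Proof of the First Part of Theorem 2

### 4.1 Roadmap

We fix a threshold $w$ and call $\{W\le w\}$ the well. We first remove the potential outside the well. A detour through complex time shows that the truncated evolution has almost no amplitude outside the well, so it agrees with the true evolution (Section 4.3). This argument works until $\Gamma$ has fallen to about $\gamma k$, or until little time remains. We then show that the rest of the evolution cannot carry a state from the well to $\{|V|\ge\eta k^2\}$ (Section 4.4).

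### 4.2 Parameters and auxiliary lemmas

Let $C_0\ge8$ be an absolute constant, fixed in Section 5. Set
$$\gamma=\frac\eta{C_0},\quad r=\frac{\gamma^2}{100},\quad a=r^2,\quad w=r^2k^2,\quad\tau=\frac{aL}{64},\quad\Lambda=q^{-a/8}.$$
All inequalities in Sections 4 and 5 are asserted for $q\le q_0(\eta)$, uniformly in $n,k,T$ and $G$. As $q\to0$ we have
$$\tau\to\infty,\qquad\delta\Lambda\to0,\qquad e^{4\tau}\tau^2/\Lambda\to0. \tag{1}$$
Let $\tilde V=V\,1_{W\le w}$. By Proposition 1(a),
$$\|\tilde V\|\le2r^2k^2,\qquad\frac{\|\tilde V\|}{\gamma k}\le\frac{rk}{50}. \tag{2}$$

For piecewise $C^1$ complex functions $z(t),y(t)$ and $U\in\{V,\tilde V\}$, consider the equation
$$\dot\psi=-i(\dot zD-\dot yU)\psi . \tag{3}$$

**Lemma 2.** Let $\psi$ solve (3). Let $\varphi_t$ be a family of $(\theta/2)$-Lipschitz functions, differentiable in $t$, and put $\xi=e^{\varphi_t(W)}\psi$. Then
$$\frac d{dt}\|\xi\|\le\Big[\lambda_{\max}\big(D\operatorname{Im}\dot z-U\operatorname{Im}\dot y+\partial_t\varphi_t(W)\big)+\delta k|\dot z|\Big]\|\xi\| .$$
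If $\varphi_t\equiv0$, the term $\delta k|\dot z|$ may be omitted.

*Proof.* We have $\dot\xi=\big(\partial_t\varphi_t(W)-i\dot z\,e^{\varphi_t(W)}De^{-\varphi_t(W)}+i\dot yU\big)\xi$. Replace the conjugated operator by $D$ using Proposition 1(d), and take the real part of $\langle\xi,\dot\xi\rangle$. ∎

**Lemma 3 (descent into the well).** Suppose that on $[0,\tau]$,
$$\operatorname{Im}\dot z=-1,\qquad|\dot z|\le2,\qquad|\operatorname{Im}\dot y|\le\frac1{\gamma k}.$$
Then every solution of (3) with $U=\tilde V$ satisfies
$$\|1_{W>w}\psi(\tau)\|\le e^{-0.45\,\tau rk}\|\psi(0)\| .$$

*Proof.* Let $h(W)=\min(W,w)/(2\sqrt w)$, so that $h(W)\le\frac12\sqrt W$. Apply Lemma 2 with $\varphi_t=th$. Its Lipschitz constant is at most $\tau/(2rk)\le\theta/2$. By Proposition 1(c) and (2), the growth rate is at most
$$(\varepsilon+L^{-1/2})k+\frac{rk}{50}+2\delta k\le0.05\,rk .$$
On $\{W>w\}$ we have $\varphi_\tau(W)=\tau rk/2$, which gives the claim. ∎

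In the rest of this section we use $s=t/T$ as the time variable. The evolution is then (3) with $U=V$ and
$$z=Tm(s-s^2/2),\qquad y=Ts^2/2 .$$
Let $\psi$ and $\tilde\psi$ be the solutions for $V$ and $\tilde V$ that equal $u$ at $s=0$. Both are entire functions of $s$, so they can be computed along any path in the complex plane. At $s=1-x+ib$,
$$\operatorname{Im}z=Tmxb,\qquad\operatorname{Im}y=T(1-x)b . \tag{4}$$
Finally, put
$$x_*=\frac{\gamma k}m\le\gamma,\qquad x_0=\min\Big\{1,\ \max\Big\{x_*,\sqrt{\Lambda/(Tm)}\Big\}\Big\}.$$

### 4.3 The state stays in the well

**Proposition 2.** $\|1_{W>w}\psi(1-x_0)\|\le(1+Tk^2)e^{-\tau rk/3}$.

*Proof.* If $x_0=1$, Proposition 1(b) gives the bound $e^{k-r^2kL/2}$, which suffices. Otherwise every $x\in[x_0,1]$ satisfies
$$mx\ge\gamma k,\qquad Tmx^2\ge\Lambda .$$
Put $b(x)=\tau/(Tmx)$. We reach the real point $1-x$ along three pieces: up from $0$ to $ib(1)$, along the curve $x'\mapsto1-x'+ib(x')$, and down to $1-x$. We parametrize the vertical pieces so that $|\operatorname{Im}\dot z|=1$. On a vertical piece at real part $1-x$ we then have
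$$|\dot z|\le1+\frac{b(x)}x=1+\frac\tau{Tmx^2}\le2 .$$

**First step: going up.** On this piece $y$ is real and $\operatorname{Im}z$ runs from $0$ to $\tau$. Moreover,
$$Y:=\|V\|\int|dy|=\|V\|\frac{\tau^2}{2Tm^2}\le\frac{k\tau^2}\Lambda .$$

We first bound the true solution. Let $\mu=\tau-\operatorname{Im}z$ and $\zeta=e^{\mu D}\psi$. Then $\zeta$ starts at $u$, ends at $\psi(ib(1))$, and satisfies
$$d\zeta=\big(-iD\operatorname{Re}dz+i\,e^{\mu D}Ve^{-\mu D}\,dy\big)\zeta .$$
The first term preserves the norm. By Lemma 4 in the appendix and (1),
$$\|\psi(ib(1))\|\le\exp(5e^{4\tau}Y)\le e^k .$$

We next compare $\psi$ with $\tilde\psi$. Lemma 2 with $\varphi_t(W)=\theta W/2$ and Proposition 1(b) give, along the whole piece,
$$\|1_{W>w}\psi\|\le\exp(-r^2kL/2+2\tau k+k).$$
The truncated propagators on this piece have norm at most $e^{\tau k}$, again by Lemma 2. Since $V-\tilde V=V1_{W>w}$, Duhamel's formula gives
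$$\|\tilde\psi(ib(1))-\psi(ib(1))\|\le Y\exp(-r^2kL/2+3\tau k+k)\le1 .$$
Thus $\|\tilde\psi(ib(1))\|\le e^{2k}$.

**Second step: moving across.** By (4), $\operatorname{Im}z=\tau$ is constant on the curve. The quantity $\operatorname{Im}y=\tau(1-x')/(mx')$ increases from $0$ to at most $\tau/(\gamma k)$. By Lemma 2 with $\varphi_t\equiv0$ and (2), the norm of $\tilde\psi$ grows by a factor of at most $e^{\tau rk/50}$.

**Third step: coming down.** Here $\operatorname{Im}\dot z=-1$ and $|\operatorname{Im}\dot y|=(1-x)/(mx)\le1/(\gamma k)$, so Lemma 3 applies. For all $x\in[x_0,1]$ we obtain
$$\|1_{W>w}\tilde\psi(1-x)\|\le e^{2k-0.43\,\tau rk}\le e^{-\tau rk/3}.$$

On the real axis both evolutions are unitary. Duhamel's formula therefore gives
$$\|\psi(1-x_0)-\tilde\psi(1-x_0)\|\le Tk^2e^{-\tau rk/3},$$
and the proposition follows. ∎

### 4.4 The end of the schedule

Let $\Phi$ be the true propagator from $s=1-x_0$ to $s=1$.

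**Proposition 3.** $\|1_{|V|\ge\eta k^2}\,\Phi\,1_{W\le w}\|\le2e^{k-\eta\tau k/2}$.

*Proof.* Let $f$ be a unit vector supported in the well. By the definition of $x_0$, one of two cases holds.

**Case 1: $Tmx_0^2\le\Lambda$.** We stay on the real axis, where $\int|dz|\le\Lambda/2$. Lemma 2 with $\varphi_t(W)=\theta W/2$ and (1) give
$$\|e^{\theta W/2}\Phi f\|\le e^{k+\theta w/2}.$$
On $\{|V|\ge\eta k^2\}$ we have $W\ge(\eta-a)k^2$. The norm of $\Phi f$ on that set is therefore at most $e^{k-(\eta-2r^2)kL/2}$, which suffices.

**Case 2: $x_0=x_*$ and $Tmx_*^2\ge\Lambda$.** Put $\nu=\tau/k\le\theta/2$. We bound $e^{\pm\nu V}\Phi f$ by following the path
$$1-x_*\ \longrightarrow\ 1-x_*\mp i\nu/T\ \longrightarrow\ 1\mp i\nu/T\ \longrightarrow\ 1 .$$
Write $f(s)$ for the solution along it.

On the first piece, let $\operatorname{Im}s=\mp t/T$ with $t\in[0,\nu]$. Then $|\operatorname{Im}\dot z|=\gamma k$ and $|\operatorname{Im}\dot y|\le1$. Also
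$$|\dot z|\le\gamma k\Big(1+\frac{\nu\gamma k}{Tmx_*^2}\Big)\le2\gamma k .$$
Apply Lemma 2 with $\varphi_t(W)=(\nu-t)W$, and use $|V|-W\le ak^2$. At the end of this piece,
$$\|f(s)\|\le\exp\big(\nu w+\nu k^2(\gamma+a+2\delta\gamma)\big)\le e^{2\gamma\tau k}.$$

On the second piece, (4) shows that $\operatorname{Im}z$ and $\operatorname{Im}y$ change monotonically, by $\nu\gamma k$ and $\nu x_*$ respectively. By Lemma 2 with $\varphi_t\equiv0$, the norm grows by a factor of at most $e^{2\gamma\tau k}$.

On the third piece $z$ is real, and
$$\int|dz|=\frac{m\nu^2}{2T}=\frac{(\nu\gamma k)^2}{2Tmx_*^2}\le\frac{\tau^2}\Lambda .$$
Let $\mu=\operatorname{Im}y\pm\nu$, which runs from $0$ to $\pm\nu$. The vector $\zeta=e^{\mu V}f(s)$ satisfies
$$d\zeta=\big(iV\operatorname{Re}dy-i\,e^{\mu V}De^{-\mu V}\,dz\big)\zeta .$$
The entries of $K$ are nonnegative, and one exchange changes $V$ by less than $k$. Hence $\|e^{\mu V}De^{-\mu V}\|\le2ke^\tau$. By (1), $\|\zeta\|$ grows by a factor of at most $e^k$.

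Altogether $\|e^{\pm\nu V}\Phi f\|\le e^{k+4\gamma\tau k}$. Since $4\gamma\le\eta/2$, we get
$$\|1_{\pm V\ge\eta k^2}\Phi f\|\le e^{k-\eta\tau k/2}$$
for both signs. ∎

Propositions 2 and 3 bound the final amplitude on $\{|V|\ge\eta k^2\}$ by
$$(1+Tk^2)e^{-\tau rk/3}+2e^{k-\eta\tau k/2}.$$
Since $\tau=aL/64$ and $L$ is large, this is at most $(1+T)q^{ck}$ for some $c=c(\eta)>0$. This proves part 1 of Theorem 2. ∎

## 5 Proof of the Second Part of Theorem 2

A general schedule is not analytic, so we use a smooth energy cutoff in place of the complex path. We return to the time variable $t\in[0,T]$.

Let $\beta=s/((1-s)m)$, and let $t_*$ be the first time at which $\beta=1/(\gamma k)$. On $[0,t_*]$ the truncated Hamiltonian is
$$\tilde H=(1-s)m\,\tilde H_\beta,\qquad\tilde H_\beta=D-\beta\tilde V .$$
Let $\tilde\psi$ be the evolution of $u$ under $\tilde H$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ supported in $(-\frac14,\frac14)$, with $\chi(0)=1$. Write $\chi(x)=\int\hat\chi(p)e^{ipx}\,dp$ and let $C_\chi=\int|p\,\hat\chi(p)|\,dp$. We take $C_0=\max\{8,3+C_\chi\}$. Define
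$$X_\beta=\chi\big(\tilde H_\beta/(rk)\big).$$

Lemma 3, with $z=-it$ and $y=-i\beta t$, bounds $1_{W>w}e^{-\tau\tilde H_\beta}$. Also $\|e^{\tau\tilde H_\beta}X_\beta\|\le e^{\tau rk/4}$. Multiplying the two bounds gives
$$\|1_{W>w}X_\beta\|\le\sigma:=e^{-\tau rk/5}. \tag{5}$$
The Fourier representation gives $\|dX_\beta/d\beta\|\le C_\chi\|\tilde V\|/(rk)$. Since $\beta$ is monotone, (2) yields
$$\int_0^{t_*}\|\dot X_\beta\|\,dt\le\frac{2C_\chi r}\gamma\le C_\chi\gamma . \tag{6}$$

Put $\xi(t)=X_{\beta(t)}\tilde\psi(t)$, so that $\xi(0)=u$. Because $X_\beta$ commutes with $\tilde H$,
$$i\dot\xi-H\xi=i\dot X_\beta\tilde\psi+s\,V1_{W>w}\,\xi .$$
By Duhamel's formula, (5) and (6),
$$\|\psi(t_*)-\xi(t_*)\|\le C_\chi\gamma+Tk^2\sigma .$$
By (2) and (5), $\|V\xi(t_*)\|\le k^2(2r^2+\sigma)$. Therefore
$$\|V\psi(t_*)\|\le k^2\big((1+C_\chi)\gamma+(1+Tk^2)\sigma\big).$$

On $[t_*,T]$ we have $H=sF$ with $F=\Gamma D-V$, where $\Gamma$ decreases from $\gamma k$ to $0$. Since $F$ commutes with $H$,
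$$\frac d{dt}\|F\psi\|\le\|\dot F\|\le k|\dot\Gamma| .$$
At time $T$ we have $F=-V$. Hence
$$\|V\psi(T)\|\le\|F\psi(t_*)\|+\gamma k^2\le\|V\psi(t_*)\|+2\gamma k^2 .$$
Finally, $(3+C_\chi)\gamma\le\eta$, and $(1+Tk^2)\sigma\le(1+T)q^{ck}$ for some $c=c(\eta)>0$. This proves part 2 of Theorem 2. ∎

## 6 Proof of Theorem 1

Let $a$ be given by Theorem 2, and take $\mathcal L_0\ge11/a^2$. Fix the planted set, a size $k$ with $\mathcal L\ge\mathcal L_0$, and a set $I$ with $|I|<k$.

For vertices $v$ outside both $I$ and the planted set, the events $|d_I(v)|>ak/2$ are independent. By Hoeffding's inequality each has probability at most $p=2e^{-a^2k/2}$. Put
$$j=n\sqrt p+16a^{-2}\log n .$$
The probability that at least $j$ of these events occur is at most
$$(enp/j)^j\le(e\sqrt p)^j\le e^{-a^2kj/8}\le n^{-2k}.$$
There are at most $n^k$ choices of $I$. A union bound over $I$ and $k$ shows that, with probability at least $1-1/n$, the graph is $(k,a,q)$-balanced for every such $k$ and every $q\in(0,1)$ with $q\ge(\kappa+j)/n$.

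For large $n$ and $\mathcal L_0$,
$$\frac{\kappa+j}n\le e^{-\mathcal L}+\sqrt2\,e^{-a^2\mathcal L/4}+e^{-\mathcal L/2}\le e^{-a^2\mathcal L/8}\le q_0 .$$
Theorem 2 with $q=e^{-a^2\mathcal L/8}$ now gives both parts of Theorem 1. ∎

## 7 Conclusion and future directions

The adiabatic clique algorithm of [CFGG02] does not run in polynomial time on random graphs, and in polynomial time it falls short of the greedy algorithm by an unbounded factor. Several questions remain.

1. **Other schedules.** Can the success probability of every monotone schedule be bounded by $(1+T)^2e^{-ck\mathcal L}$? Our arguments do not cover schedules that oscillate many times.
2. **Other Hamiltonians.** Does the same obstruction hold for a transverse field with a penalty on missing edges, or for independent sets in sparse random graphs?
3. **Overparametrization.** If $k\gg\kappa$, a set can contain the planted clique and still have density $\frac12+o(1)$, so Theorem 1 does not exclude recovery. In [GZ19], larger subsets are predicted to remove the classical barrier for $\kappa\gg\sqrt n$. It would be interesting to know whether they remove the quantum one.

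## Appendix A. Auxiliary lemma

We use two standard facts about the Johnson graph with $k\le n/2$ [Del73, Fil16].

* Its eigenspaces $E_0,\dots,E_k$ have eigenvalues $(k-j)(n-k-j)-j$.
* The space $E_0\oplus\dots\oplus E_j$ consists of the polynomials of degree at most $j$ in the indicators $1_{v\in S}$.

**Lemma 4.** For real $\mu$, $\|e^{\mu D}Ve^{-\mu D}\|\le5e^{4|\mu|}\|V\|$.

*Proof.* Let $\Pi_j$ be the projection onto $E_j$. On $E_j$ the operator $D$ equals $j(n+1-j)/m$. Consecutive eigenvalues thus differ by at most $n/m\le2$.

Since $V$ is self-adjoint and has degree two, $\Pi_iV\Pi_j=0$ whenever $|i-j|>2$. Hence
$$V=\sum_{l=-2}^{2}V_l,\qquad V_l=\sum_j\Pi_{j+l}V\Pi_j .$$
For fixed $l$, the blocks of $V_l$ have orthogonal domains and orthogonal ranges. Each has norm at most $\|V\|$, and conjugation by $e^{\mu D}$ multiplies each by a scalar of size at most $e^{4|\mu|}$. Summing over the five values of $l$ completes the proof. ∎
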